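\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{The Erd\H{o}s--R\'enyi process with a graph of forbidden pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the random graph process on $n$ vertices in which $h$ prescribed pairs of vertices must stay in different components. When the pairs form a clique on $k$ vertices, this is the process of Logan, Molloy and Pra\l{}at, which has a phase transition at $k\asymp n^{1/3}$. We show that this is one instance of a general transition at $h\asymp n^{2/3}$. For every arrangement of the pairs, the largest final component misses $O(h^{3/2})$ vertices in probability. If each vertex is in $O(\sqrt h)$ pairs, the number missed has order exactly $\min\{h^{3/2},n\}$. If each vertex is in $o(\sqrt h)$ pairs and $h\gg n^{2/3}$, all components have size $o(n)$. Both degree conditions are best possible. Above the transition, a typical vertex always ends in a component of size at least of order $n^{3/2}h^{-3/4}$, and this is the true order when the degrees are at most $h^{1/2-\beta}$ for a constant $\beta>0$.
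\end{abstract}

\section{Introduction}

In a constrained random graph process, the pairs of vertices are offered in random order, but a pair becomes an edge only if the graph keeps a prescribed property. Well-known examples of such properties are having bounded degree \citep{RW}, being triangle-free \citep{ESW,Bohman} and being planar \citep{GSST}.

\citet{LMP} introduced a constraint on connectivity. In their \emph{$k$-process}, $k$ special vertices have to remain in different components. They proved that the largest final component has size $n-o(n)$ if $k\ll n^{1/3}$, and size $o(n)$ if $k\gg n^{1/3}(\log n)^{4/3}(\log\log n)^{1/3}$. \citet{ABB} viewed the process as multi-source invasion percolation and showed that $k\gg n^{1/3}$ suffices for the second conclusion. Logan, Molloy and Pra\l{}at also asked what happens for other families of forbidden sets, a model they called the CDF-process. We know of no earlier result on that question.

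\medskip

In this paper we extend their phase transition from cliques to general graphs of forbidden pairs. In the $k$-process, a component with no special vertex is accepted wherever it attaches, so the special components grow as in a P\'olya urn. We borrow this urn from \citet{LMP}; the same exchangeability is used by \citet{ABB}. In the general process, however, large components may merge, and a growing component acquires new conflicts and starts to refuse what it is offered. Most of our work goes into showing that, for every family of pairs, these refusals become negligible shortly after the critical time.

\medskip

Section~\ref{sec:def} contains the definitions and results. Section~\ref{sec:mot} relates the process to the multicut problem and shows that our degree conditions are needed. Section~\ref{sec:er} collects facts about the unconstrained process, and Section~\ref{sec:tools} develops two tools. The range $h\ll n^{2/3}$ is considered in Section~\ref{sec:small}. Refusals are controlled in Section~\ref{sec:starve}, and Section~\ref{sec:large} completes the proofs. Open problems are in Section~\ref{sec:remarks}.

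\section{Definitions and main results}\label{sec:def}

\subsection{$H$-process}

Let $H=H(n)$ be a graph on $[n]$ with $h\ge1$ edges and maximum degree $\Delta$. Its edges are the \emph{forbidden pairs}. The \emph{$H$-process} starts from the empty graph on $[n]$ and examines all pairs in uniformly random order. It adds each pair as an edge, unless some component would then contain a forbidden pair. The final graph is a disjoint union of cliques, any two of which are joined by an edge of $H$. We write $L_1$ for the size of its largest component and $M$ for its number of edges. The $k$-process is the case in which $H$ is $K_k$ together with isolated vertices.

\subsection{Asymptotics}

Limits are taken as $n\to\infty$, and \emph{a.a.s.}\ means with probability tending to one. We write $f\ll g$ for $f=o(g)$ and $f\sim g$ for $f/g\to1$. The letter $c$ denotes positive constants that may change from line to line, and $\E[X;\mathcal A]$ means $\E[X\one_{\mathcal A}]$. When we distinguish cases according to the growth of a parameter, we tacitly pass to subsequences.

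\subsection{Results}

A rough calculation explains the exponents. Two random sets of size $s$ are likely to be joined by a forbidden pair once $s$ has order $n/\sqrt h$. The critical random graph has about $ns^{-3/2}=h^{3/4}n^{-1/2}$ components of that size. If this number is small, a giant forms before the constraint is felt. If it is large, we expect that many rival components to share the $n$ vertices. So the natural final size is
\[
\ell=\min\{n,\;n^{3/2}h^{-3/4}\}.
\]

\begin{theorem}\label{thm:main}
Let $\omega=\omega(n)\to\infty$. For every $H$, the following hold a.a.s.\ at the end of the $H$-process.
\begin{itemize}
\item[(a)] $L_1\ge n-\omega h^{3/2}$. In particular, if $h\ll n^{2/3}$, then $L_1\sim n$ and $M\sim n^2/2$.
\item[(b)] If $\Delta=O(\sqrt h)$, then $L_1\le n-\min\{h^{3/2},n\}/\omega$.
\item[(c)] If $\Delta\ll\sqrt h$ and $h\gg n^{2/3}$, then $L_1=o(n)$ and $M=o(n^2)$.
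\item[(d)] All but $o(n)$ vertices lie in components of size at least $\ell/\omega$.
\item[(e)] If $\Delta\le h^{1/2-\beta}$ for a constant $\beta>0$, then all but $o(n)$ vertices lie in components of size at most $\omega\ell$.
\end{itemize}
\end{theorem}

Parts (a) and (d) assume nothing about $H$, and the degree conditions in (b) and (c) cannot be weakened (Examples~\ref{ex:1} and~\ref{ex:2}). As an illustration, if $H$ is a perfect matching, a typical vertex ends in a component of order $n^{3/4}$.

For the $k$-process with $k\ll n^{1/3}$, \citet{LMP} proved that $n-L_1=O(k^3\omega\log(n^{1/3}/k))$. Parts (a) and (b) show that the order is $k^3$. For large $k$, their upper bound on $L_1$ is $(n/k)^{3/2}$ times a polylogarithmic factor. Part (d) shows that, up to that factor, no graph with $\binom k2$ edges forces smaller components.

The following consequence of the theorem contains the transition of the $k$-process as a special case.

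\begin{corollary}\label{cor:reg}
Suppose that $H$ is a regular graph on $k$ vertices together with $n-k$ isolated vertices. Then $L_1\sim n$ a.a.s.\ if and only if $h\ll n^{2/3}$. If moreover the least adjacency eigenvalue of $H$ is $o(k)$, then $L_1=o(n)$ a.a.s.\ if and only if $h\gg n^{2/3}$.
\end{corollary}

The eigenvalue condition holds whenever the degree is $o(k)$. It also holds for disjoint unions of equal cliques and for regular quasirandom graphs. For degrees of order $k$, our proof of the second statement uses the theorem of \citet{ABB}.

Part (a) of the theorem is proved in Section~\ref{sec:small}. The other parts and the corollary are proved in Section~\ref{sec:large}.

\section{Motivation}\label{sec:mot}

The \emph{multicut} problem asks for a set of edges of least weight whose removal separates each of a given list of pairs. It is the case of the combinatorial data fusion problem of \citet{DHPP} in which all forbidden sets have size two. The obvious greedy algorithm scans the edges by decreasing weight and keeps each one that it can. On $K_n$, with equal weights and random tie-breaking, this is the $H$-process.

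Suppose that $H$ has $o(n)$ non-isolated vertices, so that an optimal solution keeps almost all edges, and that $\Delta=O(\sqrt h)$. By Theorem~\ref{thm:main}, the greedy algorithm keeps almost all edges exactly when $h\ll n^{2/3}$. Two examples show why the degrees matter.

\begin{example}\label{ex:1}
Let $H=K_{a,b}$ with $a\le b$. Let $X$ and $Y$ be the total sizes of the components meeting the two sides. Then $X/(X+Y)$ is a martingale. At the end there are two components, and the first has expected size $na/(a+b)$. Hence $L_1\sim n$ a.a.s.\ whenever $\Delta/\sqrt h=\sqrt{b/a}$ tends to infinity, however slowly.
\end{example}

\begin{example}\label{ex:2}
Let $H$ consist of $r$ disjoint copies of $K_{a,a}$, so that $\Delta=\sqrt{h/r}$. There are $2^r$ maximal independent sets, and each contains at most one final component. Hence $L_1\ge2^{-r}n$.
\end{example}

\section{The random graph process and its properties}\label{sec:er}

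\subsection{Continuous time and random labels}

Give each pair of vertices an independent Poisson clock of rate $1/n$, and offer the pair whenever its clock rings. Repeated offers have no effect. The pairs offered by time $t$ form a binomial random graph $G_t$ with edge probability $1-e^{-t/n}$. We call the collection of all clocks the \emph{graph process}.

By symmetry we may place $H$ at random. Let $\pi$ be an independent uniform permutation of $[n]$, and call $\pi(v)$ the \emph{label} of $v$. Two vertices are \emph{enemies} if their labels are adjacent in $H$. Let $\Gamma(X)$ be the set of vertices that have an enemy in $X$. A set is \emph{independent} if it contains no two enemies, and disjoint sets $X,Y$ are \emph{compatible} if $Y\cap\Gamma(X)=\emptyset$.

From now on, \emph{component} refers to $G_t$, and the components of the $H$-process are called \emph{clusters}. The two resulting processes of partitions are the \emph{component history} and the \emph{cluster history}. Compatible clusters $B,C$ merge at rate $|B||C|/n$. Each component is a union of clusters, and these clusters and their past do not depend on labels outside the component. A component is a single cluster if and only if it is independent.

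Fix a constant $T\ge3$, on which implicit constants may depend. Let $Z$ be the set of isolated vertices of $G_T$. A \emph{scale} is a sequence $\eps=\eps(n)$ such that
\[
\eps\to0,\qquad \eps^3n\to\infty,\qquad h\le\eps^4n^2 .
\]
Given a scale, put
\[
s=\eps^{-2},\qquad D=\eps^2n,\qquad N=\eps^3n,\qquad t_\lambda=1+\lambda\eps .
\]
Thus $sD=n$, $sN=\eps n$ and $h\le D^2$.

Let $c_0\in(0,1)$ be a small absolute constant. Order the components of $G_{t_1}$ with size in $[s,2s]$ by their least vertices. The first $\lfloor c_0N\rfloor$ of them (or all, if there are fewer) are the \emph{seeds}. Their union $A$ has size at most $2\eps n$. A seed is \emph{intact} if it is a cluster at time $t_1$.

\subsection{The giant component}

We use two standard facts. First, in a binomial random graph on $n'$ vertices with edge probability $1-e^{-t/n}$, the size of the component of a given vertex is dominated by the total progeny of a Poisson branching process with mean $\nu=tn'/n$. If $\nu<1$, the $r$th moment of this progeny is $O((1-\nu)^{1-2r})$. For the component $Q_t(v)$ of $v$ in $G_t$, the same comparison gives
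\begin{equation}\label{eq:tail}
\Prob(|Q_t(v)|\ge j)=O(t-1+j^{-1/2})\qquad(t\ge1).
\end{equation}

Second, let $V_t$ be the largest component of $G_t$, and let $\rho(t)$ be the survival probability of the Poisson branching process with mean $t$. A.a.s., uniformly for $t\in[t_1,3]$,
\begin{equation}\label{eq:giant}
|V_t|=(1+o(1))\rho(t)n,\quad\text{and all other components have size }o(\rho(t)n).
\end{equation}
This is due to \citet{ER}, \citet{Bol} and \citet{Luc}; see also \citet[Chapter~5]{JLR}. These sources count edges instead of time. That makes no difference, since the number of edges fluctuates by order $\sqrt n\ll\eps n$.

\begin{lemma}\label{lem:good}
For every scale, the following event $\cG$, which depends only on the component history, holds a.a.s.
\begin{itemize}
\item[(i)] For $t\ge t_1$ the largest component is unique, the sets $V_t$ increase with $t$, and
\[
t(1-|V_t|/n)\le1-c\min\{t-1,1\}.
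\]
\item[(ii)] $c(t-1)n\le|V_t|\le3(t-1)n$ for $t\in[t_1,T]$, and $n-|V_t|\le e^{-t/2}n$ for $t\ge3$.
\item[(iii)] $|Z|\ge e^{-T}n/2$.
\item[(iv)] There are $\lfloor c_0N\rfloor$ seeds, none of them is $V_{t_1}$, and at least half of them lie in $V_{t_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\le3$, (i) and (ii) follow from \eqref{eq:giant}, which also gives $|V_3|\ge0.93n$. Given $V_3$, the number of other vertices with no edge to $V_3$ at an integer time $j\ge3$ is binomial, with mean at most $0.07e^{-0.9(j-3)}n$. By Chebyshev's inequality for bounded $j$ and Markov's inequality for large $j$, a.a.s.\ it is at most $e^{-(j+1)/2}n$ for all $j$. This gives (i) and (ii) for $t\ge3$. Chebyshev's inequality shows that (iii) fails with probability $O(1/n)$.

For $j\in[s,2s]$, Cayley's formula shows that the expected number of tree components of size $j$ in $G_{t_1}$ is $(1+o(1))nj^{-5/2}e^{-j\eps^2/2}/\sqrt{2\pi}$. The sum over $j$ is $\Theta(N)$. The expected number of ordered pairs of distinct tree components of sizes $i,j$ is at most $e^{\eps ij/n}=1+o(1)$ times the product of the expectations. So a.a.s.\ there are enough seeds. Finally, a.a.s.\ $|V_{t_1}|\ge\eps n\gg s$. Each seed then independently receives an edge to $V_{t_1}$ during $(t_1,t_2]$ with probability at least $1-e^{-1}$.
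\end{proof}

Seeds that lie in $V_{t_2}$ are called \emph{rooted}.

\subsection{Pieces and descendants}

On $\cG$, the giant grows after time $t_1$ by absorbing other components, which we call \emph{pieces}. For a piece $B$, let $t_B$ be the time at which it is absorbed, and let $v_B=|V_{t_B}|$.

\begin{lemma}\label{lem:pieces}
For $r\in\{2,3\}$ and $\lambda\ge1$ with $t_\lambda\le T$,
\[
\E\Big[\sum_{B:\,t_B>t_\lambda}|B|^r;\,\cG\Big]=O\big(n(\lambda\eps)^{3-2r}\big).
\]
\end{lemma}

\begin{proof}
A component $B$ is absorbed at rate $|B||V_t|/n$. Condition on $V_t$ being the unique largest component and on its vertex set, assumed to satisfy (i) and (ii) at time $t$. The rest of $G_t$ is a binomial random graph conditioned on a decreasing event. By Harris's inequality and the branching process bound, the conditional mean of $\sum_{B\ne V_t}|B|^{r+1}$ is $O\big((n-|V_t|)\min\{t-1,1\}^{1-2r}\big)$. Multiply by $|V_t|/n$ and integrate over $t>t_\lambda$, using (ii).
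\end{proof}

The \emph{anchor} of a piece is the endpoint, in the giant, of the edge that attaches it. For $X\subseteq V_t$, the set of \emph{descendants of $X$ from time $t$} is the smallest set that contains $X$ and contains every piece absorbed after time $t$ whose anchor it contains. Each vertex descends from exactly one vertex of $V_t$, its \emph{ancestor} at time $t$.

Given the component history and the labels, the anchors are independent, and each is uniform in the current giant. So descendants follow the rich-get-richer process of \citet{LMP}. We need only two moments.

\begin{lemma}\label{lem:urn}
Condition on the labels and on a component history in $\cG$. Let $t_1\le t\le t'\le\infty$ and $X\subseteq V_t$. The proportion of $V_{t'}$ that descends from $X$ has mean $p_0=|X|/|V_t|$ and variance at most $p_0\sum_{t_B>t}|B|^2/v_B^2$.
\end{lemma}

\begin{proof}
Absorbing $B$ changes the current proportion $p$ by $(\xi-p)|B|/v_B$, where $\xi$ is Bernoulli($p$). Thus $p$ is a martingale, and the variances of its increments add.
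\end{proof}

\section{Switching and counting tools}\label{sec:tools}

\subsection{Switching labels}

The labels in a cluster are not uniformly distributed, but they remain random enough to create conflicts. We prove this by switchings, in the spirit of \citet{MW}.

\begin{lemma}\label{lem:switch}
Fix an integer $r\ge1$. Condition on the cluster history up to a time $t\le T$, and let $B,C$ be distinct clusters at time $t$, each of size at least $4r+4$.
\begin{itemize}
\item[(a)] Let $R$ be the set of singleton clusters in $\Gamma(B)\setminus\Gamma(C)$ that have fewer than $n/|C|$ enemies outside $\Gamma(C)$, and let $\theta(C,B)=|C||R|/n$. Then
\[
\E\big[\theta(C,B)^r;\ B,C\text{ compatible}\big]=O(1).
\]
This also holds for the process in which one given vertex $x$ is declared to have no enemies.
\item[(b)] Suppose that $\Delta\ll\sqrt h$, and fix $c_1>0$. Call the pair $B,C$ \emph{fragile} if it is compatible and at least $c_1h$ enemy pairs consist of singleton clusters outside $\Gamma(B\cup C)$. Then
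\[
\Prob(B,C\text{ is fragile})=O\Big(\Big(\frac{n^2}{h|B||C|}\Big)^r\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Call a labelling \emph{legal} if it makes all clusters at time $t$ independent. Given $\pi$, the cluster history is a Markov chain. The density of a trajectory is the product of the rates of its jumps, times the exponential of minus the integrated total jump rate. So, given the history, $\pi$ is a legal labelling chosen with probability proportional to
\[
W(\pi)=\exp\Big(\int_0^t\sum_{\{X,Y\}}\frac{|X||Y|}{n}\,du\Big),
\]
where the sum is over pairs of clusters at time $u$ that are incompatible under $\pi$.

For each such pair $\{X,Y\}$, select one enemy pair between $X$ and $Y$, and charge $|X||Y|\,du/n$ to each of its two vertices. The vertices of any cluster $C'$ at time $t$ receive total charge at most $T|C'|$. So a singleton cluster has charge at most $T$, and at least half of the vertices of any cluster are \emph{cheap}, meaning that their charge is at most $2T$. If we change the labels of some vertices and obtain a legal labelling, then $\log W$ decreases by at most the total charge of those vertices.

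(a) Suppose that $B,C$ are compatible and $\theta=\theta(C,B)\ge4r$. Choose a sequence of $r$ distinct vertices of $R$, no two of them enemies. Each choice excludes at most $2n/|C|$ vertices of $R$, so there are at least $(|R|/2)^r$ sequences. Choose also a sequence of $r$ distinct cheap vertices of $C$, avoiding $x$, in at least $(|C|/4)^r$ ways. Exchange the labels of the two sequences.

The result is legal and has weight at least $e^{-3rT}W(\pi)$. In the new labelling, the chosen vertices of $C$ are exactly those with an enemy in $B$. So each labelling is produced at most $r!\,n^r$ times. Double counting gives
\[
\E\big[(\theta/8)^r;\ \theta\ge4r,\ B,C\text{ compatible}\big]\le e^{3rT}r!.
\]

(b) Suppose that the pair is fragile. Among the $c_1h$ enemy pairs, choose a sequence of $r$ disjoint pairs with no further enemies among their vertices. Each choice excludes $O(\Delta^2)=o(h)$ pairs, so there are $\Omega(h^r)$ sequences. Exchange one label of each pair with that of a cheap vertex of $B$, and the other with that of a cheap vertex of $C$, using distinct vertices. This gives $\Omega((h|B||C|)^r)$ switchings, each of them legal and reducing the weight by at most a constant factor. Afterwards, the chosen vertices of $B\cup C$ are exactly those with an enemy in $B\cup C$. So each labelling is produced $O(n^{2r})$ times, and double counting finishes the proof.
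\end{proof}

\subsection{The enemies of the seeds}

Fix a scale and $\lambda\ge2$ with $t_\lambda\le T$. All bounds will be uniform in $\lambda$. Put
\begin{equation}\label{eq:par}
\kappa=\lambda^{1.1},\qquad y=s\lambda^{-1.5},\qquad f_t(v)=\min\{1,|Q_t(v)|/y\},
\end{equation}
and write $f_t(X)=\sum_{v\in X}f_t(v)$. Note that $y\to\infty$. Let $\cE_t$ be the event that $f_t([n])\le\kappa\eps n$. These events decrease with $t$. By \eqref{eq:tail},
\begin{equation}\label{eq:f}
\E f_{t_\lambda}([n])=O(\lambda\eps n),\qquad\text{so}\qquad\Prob(\cE_{t_\lambda})=1-O(\lambda^{-0.1}).
\end{equation}

For a cluster $C$ at a time $t\ge t_1$, let $F(C)$ be the union of the intact seeds in $C$. The next lemma says that $F(C)$ typically has $O(D\log\lambda)$ enemies, however many seeds it contains.

\begin{lemma}\label{lem:seeds}
For $t\in[t_1,t_\lambda]$, with sums over the clusters at time $t$,
\begin{align}
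\E\Big[\sum_C|F(C)|\,|\Gamma(F(C))|;\,\cE_t\Big]&=O(nN\log\lambda),\label{eq:s1}\\
\E\Big[\sum_C|F(C)|\,f_t(\Gamma(F(C)));\,\cE_t\Big]&=O(\kappa\eps nN\log\lambda).\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
Condition on the graph process up to time $t_1$. We first bound
\[
Y=\frac1n\sum_C|F(C)|\,|\Gamma(F(C))\setminus A|
\]
by summing over the possible groupings of the seeds.

\emph{A fixed grouping.} Let $X$ be a uniform set of $a\ge2$ vertices in any graph with at most $n$ vertices, and write $\partial$ for neighbourhoods in that graph. Split $X$ at random into sets $X_1,X_2$ of size at least $a/3$. Given an independent $X_1$, the set $X_2$ avoids $\partial X_1$ with probability at most $\exp(-a|\partial X_1|/(3n))$, and likewise with the indices exchanged. Since $|\partial X|\le2\max_i|\partial X_i|$,
\[
\E\big[\exp(a|\partial X|/(6n));\ X\text{ independent}\big]\le2.
\]
Now let $F_1,F_2,\dots$ be fixed disjoint nonempty unions of seeds. Expose their labels in turn, each time applying this bound to the graph induced by $H$ on the unused labels. The labels of vertices outside $A$ are always unused, so
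\begin{equation}\label{eq:exp}
\E\Big[\exp\Big(\sum_i\frac{|F_i|\,|\Gamma(F_i)\setminus A|}{6n}\Big);\ \text{all }F_i\text{ independent}\Big]\le2^N.
\end{equation}

\emph{The actual grouping.} We encode it by a forest $\Phi$ whose nodes are the intact seeds. Whenever two clusters containing seeds merge during $(t_1,t]$, choose a uniform seed from each and join the two. Mark this edge with the least integer $m\ge0$ such that both clusters have at most $2^m\kappa s$ vertices per seed. The trees of $\Phi$ correspond to the nonempty sets $F(C)$.

Whatever the labels and the past, a given edge with mark $m$ appears at rate at most $4^m\kappa^2s^2/n$. The available time is at most $\lambda\eps$, and $s^2\eps/n=1/N$. Comparing with independent Poisson processes, every marked forest $\phi$ satisfies
\[
\Prob(\Phi=\phi\mid\pi)\le\prod_{e\in\phi}\frac{4^{m(e)}\kappa^2\lambda}{N}.
\]

Consider the clusters, at all times in $[t_1,t]$, that contain seeds and have more than $2^m\kappa s$ vertices per seed. The maximal ones are disjoint. On $\cE_t$ they have total size at most $\kappa sN$, so they contain at most $2^{-m}N$ seeds. An edge with mark greater than $m$ arises either inside one of these maximal clusters or in the next merge of one of them. A maximal cluster with $j$ seeds accounts for at most $(j-1)+1$ such edges. Hence at most $2^{-m}N$ edges have mark greater than $m$, and the marks sum to at most $2N$.

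There are $e^{O(N)}$ choices for the node set of $\phi$ and, given its edges, for marks with this sum. Using \eqref{eq:exp},
\[
\E[e^{Y/6};\cE_t]\le e^{O(N)}\sum_{j\le N}\frac{N^{2j}}{j!}\Big(\frac{\kappa^2\lambda}{N}\Big)^j\le\lambda^{O(N)}.
\]
Jensen's inequality gives $\E[Y;\cE_t]=O(N\log\lambda)$.

\emph{Weights.} Condition on the whole graph process. Let $g:[n]\to[0,1]$ have sum at most $bn$, and let
\[
Y_g=\max_F\big(g(\Gamma(F))-4b|\Gamma(F)|\big),
\]
where $F$ ranges over the independent unions of seeds, including the empty one. Given the labels of such an $F$, the set $\Gamma(F)$ is a uniform subset of $[n]\setminus F$ of known size. The mean of $g$ on $[n]\setminus F$ is at most $2b$. Comparison with sampling with replacement \citep[Theorem~4]{Hoe} shows that the conditional mean of $e^{g(\Gamma(F))}$ is at most $e^{4b|\Gamma(F)|}$. Thus $\E e^{Y_g}\le2^N$ and $\E Y_g\le N$.

Taking $g=\one_A$ and $b=2\eps$ gives $|\Gamma(F)|\le2|\Gamma(F)\setminus A|+2Y_g$. Since $\sum_C|F(C)|\le2\eps n$, this proves \eqref{eq:s1}. Taking $g=f_t$ and $b=\kappa\eps$ then proves \eqref{eq:s2}.
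\end{proof}

\section{The giant forms before the conflicts begin: $h\ll n^{2/3}$}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume that $\omega h^{3/2}\le n$. Then $\eps=\omega^{-1/4}h^{-1/2}$ is a scale. On $\cG$, the set $V_{t_1}$ contains $O(h\eps^2)=o(1)$ enemy pairs in expectation, so a.a.s.\ it is a cluster.

Call a piece $B$ \emph{bad} if one of its vertices has an enemy in $V_{t_B}$. A piece that is not bad is a cluster, and it merges with the cluster of its anchor. So every vertex that descends from no bad piece ends in the cluster of $V_{t_1}$.

Given the graph process, $B$ is bad with probability $O(h|B|v_B/n^2)$. By Lemma~\ref{lem:urn}, given the component history, it has $n|B|/v_B$ descendants on average. By Lemma~\ref{lem:pieces}, the expected number of descendants of bad pieces on $\cG$ is
\[
O(h/n)\,\E\Big[\sum_B|B|^2;\,\cG\Big]=O(h/\eps)=O(\omega^{1/4}h^{3/2}).
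\]
Markov's inequality completes the proof.
\end{proof}

\section{Seeds keep growing}\label{sec:starve}

Throughout this section $H$ is arbitrary and a scale is fixed. Pieces that matter at time $t_\lambda$ have size about $s/\lambda^2$. A cluster therefore refuses few of them if it has far fewer than $\lambda^2D$ enemies. We first prove that this holds for the clusters of most seeds, and then deduce that these seeds keep most of their descendants.

\subsection{Clusters have few enemies}

\begin{lemma}\label{lem:key}
Let $\lambda\ge2$ and $t_\lambda\le T$. The expected number of intact seeds whose cluster $C$ at time $t_\lambda$ satisfies $|\Gamma(C)\cap Z|>\lambda^{1.9}D$ is $O(\lambda^{-0.1}N)$.
\end{lemma}

The idea is to hide the label of one vertex $x$. The proportion of hidden labels that conflict with the cluster of $x$ equals the probability that $x$ alone causes a refusal. We then count such refusals over all $x$.

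\begin{proof}
We use the notation \eqref{eq:par}. Let $\cE$ be the intersection of $\cE_{t_\lambda}$ with the event $|Z|\ge e^{-T}n/2$. It fails with probability $O(\lambda^{-0.1})$, so it suffices to count seeds on $\cE$. Call a cluster $C$ \emph{light} if $|C|\le\kappa|F(C)|$, and \emph{heavy} otherwise.

\medskip\noindent\emph{Hiding a label.} The \emph{$x$-process} uses the same clocks and labels, but the vertex $x$ has no enemies. Intact seeds and light clusters in the $x$-process are defined by its own cluster history. Let $\cI_x$ be the event that $\cE$ holds and $x$ lies in a seed that is intact in the $x$-process.

Reveal the graph process and all labels outside $Z\cup\{x\}$. This determines $\cI_x$ and the $x$-process up to time $T$, while $\pi(x)$ is uniform in the set $I=\pi(Z\cup\{x\})$. Let $\Lambda_t$ consist of the labels in $I$ that are adjacent in $H$ to a label of $C\setminus\{x\}$, where $C$ is the cluster of $x$ at time $t$ in the $x$-process. The two processes agree before the first time $\tau_x$ at which $\pi(x)\in\Lambda_t$.

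On $\cI_x$, let $\sigma_x$ be the first time $t\in[t_1,t_\lambda]$ at which $|\Lambda_t|>|I|/2$ or the cluster of $x$ in the $x$-process is heavy. Put $\sigma_x=t_\lambda$ if there is no such time. Since $\sigma_x$ is determined by what we revealed,
\begin{equation}\label{eq:hide}
\Pi:=\sum_x\E\Big[\frac{|\Lambda_{\sigma_x}|}{|I|};\,\cI_x\Big]=\sum_x\Prob(\tau_x\le\sigma_x,\ \cI_x).
\end{equation}

\medskip\noindent{\bf Claim:} $\Pi=O(\lambda^{1.8}N)$.

\medskip
Assume the claim for now. On $\cE$, every vertex $x$ of a seed counted by the lemma satisfies $\cI_x$ and at least one of the following.
\begin{enumerate}
\item $\tau_x\le\sigma_x$.
\item $|\Lambda_{\sigma_x}|/|I|>\frac12\min\{1,\lambda^{1.9}/s\}$.
\item In the $H$-process, $x$ lies in a heavy cluster at some time in $[t_1,t_\lambda]$.
\item $x$ has more than $\lambda^{1.9}D/2$ enemies.
\end{enumerate}
Indeed, if the first three fail, then the two processes agree up to $\sigma_x=t_\lambda$, and $|\Lambda_{t_\lambda}|\le\lambda^{1.9}D/2$.

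Each alternative holds for $O(\lambda^{-0.1}sN)$ of these vertices in expectation. For the first two, use the claim, Markov's inequality and $\lambda^{1.9}=O(s)$. For the third, the maximal heavy clusters containing seeds are disjoint, so they contain at most $f_{t_\lambda}([n])/\kappa$ vertices of intact seeds; now use \eqref{eq:f}. For the fourth, the mean number of enemies of a vertex is $2h/n\le2\eps^2D$. Dividing by $s$ proves the lemma.

\medskip\noindent{\bf Proof of the claim:} We bound the right-hand side of \eqref{eq:hide}. If $\tau_x\le t_1$, then $x$ has an enemy in its own seed. This contributes $O(\eps n\cdot sh/n^2)=O(N)$.

Otherwise, at time $\tau_x$ the $H$-process refuses an edge between a light cluster $C$, with $x\in F(C)$, and a cluster $B$. Moreover, $x$ is the only vertex of $C$ with an enemy in $B$. There are three cases.

\medskip\noindent\emph{Case 1: $|B|<y$.} The refused edge determines $x$. The cluster $B$ contains some $v\in\Gamma(F(C))$, and $|B|\le yf_t(v)$ at the current time $t$. So such edges are offered at rate at most
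\[
\frac{\kappa y}{n}\sum_C|F(C)|\,f_t(\Gamma(F(C))).
\]
As $\cE\subseteq\cE_t$, we may integrate \eqref{eq:s2} over $t$. The contribution is
\[
O(\lambda\eps\cdot\kappa y\cdot\kappa\eps N\log\lambda)=O(\lambda^{1.7}N\log\lambda).
\]

\medskip\noindent\emph{Case 2: $x$ has at least $n/|C|$ enemies outside $\Gamma(C\setminus\{x\})$.} Let $P_x$ be the set of these enemies. Assign to $x$ the set $F(C)\times P_x$, which has size at least $n/\kappa$.

These sets are disjoint for distinct $x$. Indeed, if the sets of $x_1\neq x_2$ meet, then their clusters are nested, say $C_1\subseteq C_2$. But then $x_1\in C_2\setminus\{x_2\}$, so $P_{x_1}\cap P_{x_2}=\emptyset$, a contradiction. Every assigned pair is counted by the sum in \eqref{eq:s1} at time $t_\lambda$. So this case contributes $O(\kappa N\log\lambda)$.

\medskip\noindent\emph{Case 3: neither of the above.} We return to the $x$-process. Consider its merges, during $(t_1,\sigma_x]$, of the cluster $C\ni x$ with a cluster $B$ of size at least $y$. For such a merge, take the labels in $I$ that would cause Case~3 at this merge if given to $x$. Apart from $\pi(x)$, they belong to vertices of $Z$ that lie in the set $R$ of Lemma~\ref{lem:switch}(a). So their proportion in $I$ is
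\[
O\big((|R|+1)/n\big)=O\big((\theta+1)/|C|\big),\qquad\theta=\theta(C,B).
\]
With $J=\lambda^{1/4}$, this case therefore contributes $O(J\Sigma_1+\Sigma_2)$, where
\[
\Sigma_1=\sum_x\E\Big[\sum\frac1{|C|};\,\cI_x\Big],\qquad
\Sigma_2=\sum_x\E\Big[\sum\frac{\theta\one_{\{\theta>J\}}}{|C|};\,\cI_x\Big],
\]
and the inner sums are over the merges just described.

In $\Sigma_1$, merges at time $\sigma_x$ itself contribute at most $2\eps n/s=2N$. After any earlier merge we have $|\Lambda_t|\le|I|/2$. So, with conditional probability at least $1/2$, the two processes still agree after it. Hence
\[
\Sigma_1\le2N+2\,\E\sum_{(C,B)}\frac{|F(C)|}{|C|},
\]
where $(C,B)$ ranges over the ordered pairs that merge in the $H$-process during $(t_1,t_\lambda]$, with $C$ light and $|B|\ge y$.

Fix $\alpha>0$, and consider the pairs with $|F(C)|\ge\alpha|C|$. The maximal clusters $C^*$ that occur as their first entries are disjoint and have total size at most $|A|/\alpha$. At most $|C^*|/y-1$ merges inside $C^*$ join two clusters of size at least $y$. So there are at most $2|A|/(\alpha y)$ such pairs. Summing over the dyadic ranges of $|F(C)|/|C|\in[1/\kappa,1]$ gives $\Sigma_1=O(\lambda^{1.5}N\log\lambda)$.

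For $\Sigma_2$, we drop all restrictions on the merges except the following: the time is in $(t_1,t_\lambda]$, $|C|\ge s$, $|B|\ge y$, and the clusters of size at least $y$ currently cover at most $\kappa\eps n$ vertices. These conditions depend only on the cluster history of the $x$-process. Given that history, Lemma~\ref{lem:switch}(a) with $r=7$ gives
\[
\E\big[\theta\one_{\{\theta>J\}};\ B,C\text{ compatible}\big]=O(J^{-6}).
\]
Compatible clusters merge at rate $|B||C|/n$, the sum of $|B|/n$ is at most $\kappa\eps$, and $\Prob(|C|\ge s)=O(\lambda\eps)$ by \eqref{eq:tail}. Integrating over time and summing over $x$,
\[
\Sigma_2=O(n\cdot\lambda\eps\cdot\kappa\eps\cdot\lambda\eps\cdot J^{-6})=O(\lambda^{1.6}N).
\]
So Case~3 contributes $O(\lambda^{1.75}N\log\lambda)$, and the claim follows.
\end{proof}

\subsection{Seeds keep their descendants}

Let $K\ge2$, possibly depending on $n$, let $t_K\le t^*\le T$, and put $\eta=K^{-0.05}$. For a rooted seed $S$, let $U(S)$ be the set of its descendants from time $t_K$ that lie in $V_{t^*}$. These sets are disjoint. Given the component history, $|U(S)|$ has mean
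\[
\mu(S)=|S|\,|V_{t^*}|/|V_{t_K}|.
\]
We say that $S$ \emph{thrives} if it is intact, $|U(S)|\le(1+\eta)\mu(S)$, and at least $(1-\eta)\mu(S)$ vertices of $U(S)$ lie in the cluster of $S$ at time $t^*$. An intact seed is \emph{modest} if, for all $\lambda\ge K$ with $t_\lambda\le T$, its cluster $C$ at time $t_\lambda$ has $|\Gamma(C)\cap Z|\le4\lambda^{1.9}D$.

\begin{lemma}\label{lem:thrive}
The following bounds hold uniformly in $K$ and $t^*$.
\begin{itemize}
\item[(a)] The expected number of intact seeds that are not modest is $O(K^{-0.1}N)$.
\item[(b)] Let $\mathcal S$ be a family of at most $q$ intact rooted seeds, determined by the component history and the labels of the rooted seeds. On $\cG$, the expected number of its members that are modest but do not thrive is $O(\eta q)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:key} with $\lambda=K,2K,4K,\dots$ and at time $T$. This suffices because $\Gamma(C)$ increases with time.

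For (b), condition on a component history in $\cG$ and on the labels of the rooted seeds, and fix $S\in\mathcal S$. By Lemma~\ref{lem:urn}, the variance of $|U(S)|/\mu(S)$ is at most
\[
\frac{1}{s|V_{t_K}|}\sum_{t_B>t_K}|B|^2 .
\]
By Lemma~\ref{lem:pieces}, this has mean $O(K^{-2})$ on $\cG$.

Call a piece $B$ with $t_B\in(t_K,t^*]$ \emph{spoiled} if it is not independent or it meets $\Gamma(C)$, where $C$ is the cluster of $S$ just before $t_B$. By induction on time, a vertex of $U(S)$ that descends from no spoiled piece joins the cluster of $S$.

Write $t_B=t_\lambda$, and condition on the whole graph process. The probability that $B$ is not independent is $O(h|B|^2/n^2)=O(\eps^4|B|^2)$. For $v\in B$, reveal all labels outside $Z\cup\{v\}$. This determines $C$, and $\pi(v)$ is uniform among the remaining $|Z|+1$ labels. If $S$ is modest, at most $4\lambda^{1.9}D+1$ of these are adjacent to a label of $C$. Hence
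\[
\Prob(B\text{ spoiled},\ S\text{ modest})=O\big(\lambda^{1.9}\eps^2|B|+\eps^4|B|^2\big).
\]

Now average over the anchors. By Lemma~\ref{lem:urn}, the expected number of vertices of $U(S)$ that descend from $B$ is $\mu(S)|B|/v_B$. So the expected number of vertices that $S$ loses, on the event that it is modest, is at most $\mu(S)$ times a quantity that does not depend on $S$. By Lemma~\ref{lem:pieces}, that quantity has mean, on $\cG$, at most
\[
\sum_{\lambda=K,2K,\dots}O\Big(\frac{\lambda^{1.9}\eps^2\cdot n(\lambda\eps)^{-1}+\eps^4\cdot n(\lambda\eps)^{-3}}{\lambda\eps n}\Big)=O(K^{-0.1}).
\]
Apply Chebyshev's inequality to $|U(S)|$ and Markov's inequality to the loss, both at level $\eta\mu(S)/2$. Summing over $\mathcal S$ and averaging gives $O\big(q(K^{-2}\eta^{-2}+K^{-0.1}\eta^{-1})\big)=O(\eta q)$.
\end{proof}

\section{Rival seeds share the vertices}\label{sec:large}

\subsection{What the largest cluster misses}

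\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The complement of a cluster meets every enemy pair, so $n-L_1\ge\max\{1,h/n\}$. We may therefore assume that $1\ll h\ll n^2$. Put
\[
\eps=\gamma\max\{h^{-1/2},\,h^{1/4}n^{-1/2}\},\qquad K=\gamma^{40},\qquad t^*=T=3,
\]
where $\gamma\to\infty$ so slowly that $K\eps\to0$ and $\gamma^{43}\le\omega$. Then $\eps$ is a scale.

We first find many disjoint pairs of incompatible seeds. Let $b=an/\sqrt h$ for a small constant $a>0$, and note that $b\gg s$. On $\cG$, form $q=\Theta(\eps\sqrt h)\to\infty$ disjoint blocks of rooted seeds, each with between $b$ and $2b$ vertices. Expose the labels one block at a time. In expectation only $O(\eps h)$ enemy pairs meet $A$, so a.a.s.\ the unused labels always span at least $h/2$ edges of $H$.

As long as they do, the number $X$ of enemy pairs in the next block satisfies
\[
\E X\ge a^2/3,\qquad \E[X(X-1)]=O\big(h^2(b/n)^4+h\Delta(b/n)^3\big)=O(a^3).
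\]
So $\Prob(X=1)\ge a^2/4$ if $a$ is small. The probability that some seed of the block contains an enemy pair is $O(hbs/n^2)=o(1)$. Hence a.a.s.\ $\Omega(q)$ blocks contain exactly one enemy pair, joining two different intact seeds. Let $\mathcal S$ consist of these pairs of seeds.

A.a.s.\ only $o(q)$ members of $\mathcal S$ are not modest. If $h>n^{2/3}$, this follows from Lemma~\ref{lem:thrive}(a), since $N=\Theta(\gamma^2q)$. If $h\le n^{2/3}$, we use instead
\[
\E\big[|\Gamma(V_{t_\lambda})|;\,\cG\big]=O(\lambda\eps h)=O(\lambda D/\gamma).
\]
Markov's inequality, for $\lambda=K,2K,\dots$ and at time $T$, shows that a.a.s.\ every intact rooted seed is modest.

By Lemma~\ref{lem:thrive}(b), a.a.s.\ both seeds thrive in $\Omega(q)$ of the pairs. The largest final cluster misses a seed $S$ from each of these pairs, and with it $\Omega(\eps^{-3}/K)$ vertices of $U(S)$. Thus
\[
n-L_1=\Omega\big(\eps^{-2}\sqrt h/K\big)=\Omega\big(\min\{h^{3/2},n\}/\gamma^{42}\big).\qedhere
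\]
\end{proof}

\subsection{Covering almost all vertices}

Take $t^*=T$. A thriving seed $S$ \emph{covers} the vertices of $U(S)$ that lie in its cluster at time $T$. The seeds of one scale cover a proportion of order $1/K$ of the vertices, with an error of smaller order. So slightly more than $K$ scales cover nearly everything.

\begin{lemma}\label{lem:cover}
For every $\delta>0$ there are constants $T,K,j_0$ such that the following holds for every scale $\eps$ and all large $n$. With probability at least $1-\delta$, the thriving seeds of the scales $\eps_j=K^j\eps$, $1\le j\le j_0$, cover all but $\delta n$ vertices, and each of them covers $\Theta(\eps^{-3})$ vertices. Here the implicit constants depend on $\delta$.
\end{lemma}

\begin{proof}
Put $j_0=\lceil K^{1.02}\rceil$, and work on the event that $\cG$ holds for all $j_0$ scales. Within this proof, implicit constants depend only on $T$. Let $N_j=\eps_j^3n$. A rooted seed of scale $\eps_j$ has $\mu(S)=\Theta(n/(KN_j))=\Theta(\eps_j^{-3}/K)$, which gives the last assertion.

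Let $U_j$ be the union of the sets $U(S)$ over the rooted seeds of scale $\eps_j$. Condition on the component history, and let $u$ be uniform in $V_T$. Then $u\in U_j$ exactly when its ancestor at time $1+\eps_{j+1}$ lies in such a seed. The seeds of the scales $\eps_i$ with $i>j$ are disjoint from $V_{1+\eps_{j+1}}$. So, by symmetry among the vertices of $V_{1+\eps_{j+1}}$, this ancestor remains uniform after conditioning on which $U_i$ with $i>j$ contain $u$. It lies in a rooted seed of scale $\eps_j$ with probability at least $c/K$. Hence $u$ lies in no $U_j$ with probability at most $(1-c/K)^{j_0}$.

A seed of scale $\eps_j$ fails to be intact with probability $O(h\eps_j^{-4}/n^2)=O(K^{-4})$. By Lemma~\ref{lem:thrive}, the expected number of rooted seeds of this scale that do not thrive is $O(\eta N_j)$. Now $|U_j|$ has the same mean as $\sum_S\mu(S)$, and a thriving seed covers at least $(1-\eta)\mu(S)$ vertices. So $U_j$ contains $O(\eta n/K)$ uncovered vertices in expectation.

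Altogether, the expected proportion of uncovered vertices is at most
\[
e^{-T/2}+\exp(-cK^{0.02})+O(K^{-0.03})+o(1).
\]
Choose $T$ large, then $K$ large, and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
We may assume that $\ell\ge\omega$. Then $\eps=\omega^{1/4}\ell^{-1/3}$ is a scale, and $\eps^{-3}\gg\ell/\omega$. Apply Lemma~\ref{lem:cover} with arbitrarily small $\delta$.
\end{proof}

\subsection{No cluster becomes giant: $h\gg n^{2/3}$}

Suppose that $h\gg n^{2/3}$ and $\Delta\ll\sqrt h$. Since $h\le n\Delta$, we have $h\ll n^2$. So $\ell^{-1/3}=h^{1/4}n^{-1/2}$ is a scale. Fix $\delta>0$, and apply Lemma~\ref{lem:cover} to it. We obtain boundedly many scales, and it remains to bound the number of seeds of each that a final cluster can contain. In the next two proofs, $\eps$ denotes any one of these scales. Thus $h=\Theta(D^2)$ and $\ell=\Theta(n/N)$, with constants depending on $\delta$.

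\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $r$. The labels of $r$ given seeds form a uniform set of size at least $rs$. This can be coupled so that a.a.s.\ it contains a binomial random set of density $p=rs/(2n)$. By Janson's inequality \citep[Chapter~2]{JLR}, it is independent with probability at most
\[
\exp\big(-hp^2+O(h\Delta p^3)\big)+o(1)\le e^{-cr^2}+o(1).
\]
If an independent set contains $\alpha N$ seeds, where $\alpha>0$ is fixed, then a proportion at least $\alpha^r-o(1)$ of the $r$-sets of seeds have independent union. This has probability at most $\alpha^{-r}e^{-cr^2}+o(1)$. Letting $r\to\infty$, we see that a.a.s.\ every final cluster contains $o(N)$ seeds of each scale. It then contains $o(n)$ covered vertices. So $L_1\le\delta n+o(n)$ with probability at least $1-\delta-o(1)$, and $\delta$ was arbitrary. Finally, $M\le nL_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
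The statement is trivial if $h=O(n^{2/3})$, so we are in the setting above. Let $\lambda_*$ be a power of two of order $h^{\beta/3}$. Then $\lambda_*^2D\Delta\ll h$. Also $h\le n\Delta$ gives $\eps=O(h^{-\beta/2})$, so $\lambda_*\eps\to0$. Let $J\ge4$ be a fixed power of two, and let $\lambda$ range over the powers of two in $[J,\lambda_*]$. Implicit constants will not depend on $J$.

Call an intact rooted seed \emph{steady} if, for each such $\lambda$, its cluster $C$ at time $t_\lambda$ satisfies
\[
|C|\ge c\sqrt\lambda\,s\qquad\text{and}\qquad|\Gamma(C)\cap Z|\le\lambda^2D.
\]
Apply Lemma~\ref{lem:key}, and Lemma~\ref{lem:thrive} with $K=\sqrt\lambda$ and $t^*=t_\lambda$. They show that, on $\cG$, the expected number of intact rooted seeds that are not steady is $O(J^{-0.025}N)$.

By Chebyshev's inequality, a.a.s.\ $Z$ contains at least $2c_1h$ enemy pairs, for some constant $c_1>0$. As $\lambda_*^2D\Delta\ll h$, any two compatible clusters that contain steady seeds then form a fragile pair, at all times in $[t_1,t_{\lambda_*}]$. By \eqref{eq:tail}, with probability $1-O(1/J)$, for every $\lambda$ the clusters of size at least $s$ at time $t_\lambda$ have total size at most $\lambda^2\eps n$. We work on these events.

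Call a merge \emph{large} if both clusters contain steady seeds and one contains at least $J$ of them. Divide $(t_1,t_{\lambda_*}]$ into intervals at the times $t_\lambda$. A large merge in the interval ending at $t_\lambda$ joins a fragile pair with $|B|,|C|\ge s$ and $|B||C|\ge c\lambda s^2$. By Lemma~\ref{lem:switch}(b), for any fixed $r$ the expected number of such merges is
\[
O\Big(\lambda\eps\cdot\frac{(\lambda^2\eps n)^2}{n}\cdot\lambda^{-r}\Big)=O(\lambda^{5-r}N).
\]
At time $t_{\lambda_*}$, the expected number of fragile pairs with $|B|,|C|\ge c\sqrt{\lambda_*}\,s$ is $O(n^2\lambda_*^{-r})$. This is $o(1)$ if $r$ is large. So a.a.s.\ all clusters with steady seeds are pairwise incompatible by then, and no large merge occurs later.

Suppose that a final cluster was built using $b$ large merges. Undoing them splits its steady seeds into $b+1$ groups, each of size less than $2J$. So if it has at least $2J$ steady seeds, then $b\ge1$ and it has at most $4Jb$ of them. Hence the expected number of steady seeds in such clusters is $O(J^{6-r}N)$, where we take $r\ge7$.

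In every scale, discard these seeds and the seeds that are not steady. If $J$ is large, then with probability at least $1-2\delta$ the remaining thriving seeds cover all but $2\delta n$ vertices. They cover $O(J\ell)$ vertices of each final cluster. So the clusters of size greater than $\omega\ell$ are at least half uncovered, and have total size at most $4\delta n$.
\end{proof}

\subsection{Regular graphs}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
If the degree is $d$, then $\Delta=d\le\sqrt{dk}=\sqrt{2h}$. So the first statement follows from Theorem~\ref{thm:main}(a,b). In the second statement, necessity follows from (d), and sufficiency for $d\ll k$ follows from (c).

It remains to treat $d\ge ak$ for a constant $a>0$, with $k\gg n^{1/3}$. We bound the probability that $r$ independent uniform vertices of the regular graph span no edge, using an idea of \citet{KW}. The eigenvalue condition shows that any set $X$ of its vertices induces average degree at least $d|X|/k-o(k)$.

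Fix $\alpha\in(0,1)$. Let $X_i$ be the set of vertices with no neighbour among the first $i$ samples. Let $Y_i$ consist of the vertices of $X_i$ with fewer than $a\alpha k/2$ neighbours in $X_i$. Then $|Y_i|\le\alpha k$. If the samples span no edge, each lies in the current $X_i$. At most $b=2/(a\alpha)$ of them lie outside the current $Y_i$, since each of those removes at least $a\alpha k/2$ vertices from $X_i$. So the probability is at most $2^r\alpha^{r-b}$.

Now run the $k$-process with the same clocks, taking as special the $k$ vertices that have enemies. A component of $G_t$ without special vertices is accepted in both processes wherever it attaches. So each component of the $k$-process lies within a cluster. By \citet[Theorem~1.1]{ABB}, since $k\gg n^{1/3}$, a.a.s.\ all final components of the $k$-process have size $o(n)$. Hence $r$ uniform vertices of $[n]$ a.a.s.\ lie in different ones. By symmetry, the corresponding special vertices then form a uniform $r$-set. If the $r$ vertices lie in one cluster, that set is independent. Therefore
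\[
\delta^r\,\Prob(L_1\ge\delta n)\le2^r\alpha^{r-b}+o(1).
\]
Take $\alpha=\delta/4$ and let $r\to\infty$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:main} does not decide the outcome for every $H$. As Example~\ref{ex:1} shows, a vertex of very high degree can cost much less than its edges suggest. Let $d_U(u)$ be the number of neighbours of $u$ outside $U$, and put
\[
\zeta(H)=\min_{U\subseteq[n]}\Big(\frac{e(H-U)}{n^{2/3}}+\sum_{u\in U}\frac1{n^{1/3}+d_U(u)}\Big).
\]
We conjecture that $L_1\sim n$ a.a.s.\ exactly when $\zeta(H)\to0$, and that $L_1=o(n)$ a.a.s.\ exactly when $\zeta(H)\to\infty$. We have not proved this. The obstacle is that vertices of high degree can delay the formation of large clusters, so that $G_t$ is no longer the right reference process.

Parts (d) and (e) concern the component of a typical vertex. Under the hypothesis of (e), we expect $L_1$ itself to exceed $\ell$ by at most a polylogarithmic factor, but above the transition we have proved only that it is $o(n)$. Forbidden sets with more than two vertices also remain open.

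\end{document}
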